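\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=2.5cm]{geometry}
\usepackage{ytableau}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\DeclareMathOperator{\SSYT}{SSYT}
\DeclareMathOperator{\KT}{KT}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\inn}{inn}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\asym}{\mathbf{ASym}}
\numberwithin{equation}{section}

\title{Bazhanov--Mangazeev polynomials and staircase tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

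\begin{document}

\begin{abstract}
The ground state of the supersymmetric XYZ spin chain gives rise to four families of polynomials $p_n$, $q_n$, $s_n$, $\bar s_n$, which Bazhanov and Mangazeev conjectured to have positive integer coefficients. We prove this by showing that all four are generating functions of tableaux of staircase shape. In the first part, we express $p_n$ and $q_n$ as sums over symplectic tableaux. A normalisation step in the proof applies the antisymmetriser-to-determinant formula of Aigner and Fischer on a curve of genus one. In the second part, we solve Baxter's $TQ$ equation by a Rodrigues-type formula and obtain $s_n$ and $\bar s_n$ as sums over semistandard tableaux.
\end{abstract}

\maketitle

\section{Introduction}

The numbers of \emph{alternating sign matrices} (ASMs) were observed by Razumov and Stroganov \cite{RS01} in the ground state of the XXZ spin chain at $\Delta=-1/2$. This point lies on a distinguished line of the \emph{XYZ chain}, which had been singled out by Baxter \cite{Bax} and is now called supersymmetric. In 2005, Bazhanov and Mangazeev \cite{BM05} found that on this line, for a chain of length $2n+1$, Baxter's $TQ$ equation is solved by a polynomial $\PP_n(x,z)$. Its leading and constant coefficients in $x$ are denoted by $s_n(z)$ and $\bar s_n(z)$. The $s_n$ are related to tau functions of Painlev\'e VI \cite{BM06,Ros15}, and factoring them produces two more families $p_n(y)$ and $q_n(y)$, where $z=y^2$ \cite{MB10}. These polynomials describe components and sum rules of the ground state \cite{MB10,RS10,ZJ,BH}, and they occur in the three-colour model \cite{Ros11,Hie20,Hie22}. The first values are
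\begin{align*}
q_1&=1+3y^2, & q_2&=1+8y^2+29y^4+26y^6,\\
p_1&=1+y+2y^2, & p_2&=1+2y+7y^2+10y^3+21y^4+12y^5+11y^6,\\
s_2&=1+z, & s_3&=1+3z+4z^2,\qquad\quad \bar s_2=10,\qquad\quad \bar s_3=35+21z.
\end{align*}

Bazhanov and Mangazeev conjectured that the coefficients are always positive integers, which raises the question of what they count. As far as we know, this has remained open for each of the four families. The strongest result known to us is due to Hietala \cite{Hie20}, who used three-colourings to prove that $q_n(y+1)$ and $(y+1)^{n(n+1)}q_n(1/(y+1))$ have positive integer coefficients.

We settle the conjecture for all four families by giving explicit combinatorial models. Let $\SSYT(n,N)$ be the set of semistandard tableaux of staircase shape $(n-1,n-2,\ldots,1)$ with entries in $\{1,\ldots,N\}$. Let $\KT(n,N)$ be the subset of tableaux in which the entries of row $r$ are at least $2r-1$, for every $r$; this is King's condition for symplectic tableaux \cite{King}. A cell with entry $e$ is
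\begin{itemize}
\item a \emph{gap} if $e<N$ and $e+1$ does not occur in the same column,
\item an \emph{inner gap} if it is a gap and not the last cell of its column,
\item a \emph{contact} if it lies in the first column and in row $r$, and $e=2r-1$.
\end{itemize}
We write $\gap(T)$, $\inn(T)$ and $\con(T)$ for the numbers of such cells. See Figure~\ref{fig:ex} for an example.

\begin{figure}[h]
\ytableausetup{smalltableaux}
\[
\begin{array}{rcccccccc}
T: & \ytableaushort{11,2} & \ytableaushort{12,2} & \ytableaushort{13,2} & \ytableaushort{11,3} & \ytableaushort{12,3} & \ytableaushort{13,3} & \ytableaushort{22,3} & \ytableaushort{23,3}\\[14pt]
\gap(T): & 2&2&1&2&2&1&1&0\\
\inn(T): & 0&0&0&1&1&1&0&0
\end{array}
\]
\caption{\label{fig:ex} The set $\SSYT(3,3)$. The two generating functions are $1+3z+4z^2=s_3$ and $5+3z=\bar s_3/7$.}
\end{figure}

Our first main result concerns $p_n$ and $q_n$, whose definition is recalled in Section~\ref{sec:det}.

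\begin{thm}\label{thm:1}
For all $n\ge0$,
\begin{align}
q_n(y)&=\sum_{T\in\KT(n+1,\,2n+2)}y^{2\gap(T)},\label{eq:q}\\
p_n(y)&=\sum_{T\in\KT(n+1,\,2n+1)}y^{2\gap(T)-\con(T)}(1+y)^{\con(T)}.\label{eq:p}
\end{align}
\end{thm}

Every contact is a gap here, so the summands in \eqref{eq:p} are polynomials. A determinant in the proof resembles one in work of Aigner and Fischer on ASMs and totally symmetric plane partitions \cite{AF}. They turn an antisymmetriser into a determinant with entries $Y_i^j-X_i^j$, expand it into Schur polynomials, and recognise the resulting minors as numbers of plane partitions. In their setting the points $(X_i,Y_i)$ lie on a conic. In ours they lie on a curve of genus one. The antisymmetriser then fixes the normalisation, the differences $Y_i^j-X_i^j$ telescope to a three-term relation, and this relation leads to determinants that count reverse plane partitions.

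\medskip

The second part deals with $s_n$ and $\bar s_n$, which are defined in Section~\ref{sec:TQ} by a three-term relation of the same kind.

\begin{thm}\label{thm:2}
For all $n\ge1$,
\begin{align}
s_n(z)&=\sum_{T\in\SSYT(n,n)}z^{\gap(T)},\label{eq:s}\\
\bar s_n(z)&=(2n+1)\sum_{T\in\SSYT(n,n)}z^{\inn(T)}.\label{eq:sbar}
\end{align}
\end{thm}

\begin{cor}\label{cor}
Regard $p_n$ as a polynomial in $y$, and $q_n,s_n,\bar s_n$ as polynomials in $z=y^2$. In each of them, all coefficients from the constant term to the leading term are positive integers.
\end{cor}

We arrived at the statistic in \eqref{eq:s} by comparing the first $s_n$ with the lattice point counts of Feigin, Fourier and Littelmann \cite{FFL} for the highest weight $\rho$; this connection is not used below. Positivity is also conjectured in \cite{BM05} for the coefficients of $x,\ldots,x^{n-1}$ in $\PP_n$. We do not prove that part.

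\bigskip

In Section~\ref{sec:tab}, we write the four tableau sums as determinants. Section~\ref{sec:det} defines $p_n$ and $q_n$ and applies the formula of Aigner and Fischer to them, and Section~\ref{sec:pf1} completes the proof of Theorem~\ref{thm:1}. The $TQ$ equation is solved in Section~\ref{sec:TQ}, and Theorem~\ref{thm:2} is deduced in Section~\ref{sec:pf2}.

\section{A family of generating functions for tableaux}\label{sec:tab}

We denote the right-hand sides of \eqref{eq:q}--\eqref{eq:sbar} by $q_n^*,p_n^*,s_n^*,\bar s_n^*$. Throughout, $z=y^2$ and
\[
A=1+t,\qquad B=1+\frac zt,\qquad W=AB,\qquad J=\frac{tA}{B}=\frac{t^2(1+t)}{t+z}.
\]
We write $[t^j]f$ for the coefficient of $t^j$ in $f$ and $\CT f=[t^0]f$. Empty determinants are equal to $1$.

Fix integers $c_1\ge\dots\ge c_k\ge0$ and $0\le d_1\le\dots\le d_k$. We consider \emph{reverse plane partitions} $\pi=(\pi_{r,i})$, $1\le i\le k$, $1\le r\le c_i$, that is, arrays of non-negative integers that increase weakly along rows and columns. We require $\pi_{r,i}\le d_i$ and put $\pi_{c_i+1,i}=d_i$. The cell $(r,i)$ has weight $z$ if $\pi_{r,i}<\pi_{r+1,i}$ and weight $1$ otherwise, and the weight of $\pi$ is the product over its cells. There are three variants, each accompanied by linear functionals $\ell_j$ on Laurent polynomials.
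\begin{enumerate}
\item[(A)] There is no further condition, and $\ell_j(f)=[t^{-j}]f$.
\item[(B)] We assume $d_1\ge c_1$ and require $\pi_{r,1}\ge r-1$ for all $r$. Here $\ell_j(f)=[t^{-j}]f-z^j[t^j]f$.
\item[(C)] As in (B), but a cell $(r,1)$ with $\pi_{r,1}=r-1$ has weight $z+y$ instead of $z$. Here $\ell_j(f)=[t^{-j}]f+y^{2j-1}[t^{j-1}]f$.
\end{enumerate}
Determinants like those in the next lemma are known from the enumeration of lattice paths by turns \cite{Kra} and from flagged dual Grothendieck polynomials \cite{Kim}. We give a direct proof that covers all three variants.

\begin{lem}\label{lem:rpp}
In each variant, the sum of the weights of all $\pi$ is
\[
\det_{1\le i,j\le k}\bigl(\ell_j(t^{-i}A^{c_i}B^{d_i})\bigr).
\]
\end{lem}

\begin{proof}
We use induction on $c=c_1$. If $c=0$, then $t^{-i}B^{d_i}$ is $t^{-i}$ plus lower powers of $t$, so the matrix is unitriangular.

Let $c\ge1$, and suppose that exactly $k'$ columns have length $c$. The last row of $\pi$ is a sequence $e_1,\ldots,e_{k'}$ with $e_{i-1}\le e_i\le d_i$, where $e_0=0$ in (A) and $e_0=c-1$ in (B) and (C). Deleting it leaves an arbitrary array of the same variant, with $(c_i,d_i)$ replaced by $(c-1,e_i)$ for $i\le k'$. By induction, these arrays are counted by the determinant whose row $i\le k'$ comes from $t^{-i}A^{c-1}B^{e_i}$.

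We sum over $e_{k'},\ldots,e_1$ in this order. Since $B-1=z/t$, we have
\[
t^{-i}A^{c-1}\Bigl(B^{d_i}+z\sum_{e=e_{i-1}}^{d_i-1}B^{e}\Bigr)=t^{-i}A^{c}B^{d_i}-t^{-(i-1)}A^{c-1}B^{e_{i-1}}.
\]
For $i\ge2$, the subtracted term is the one in row $i-1$ and can be dropped. For $i=1$, taking into account the extra weight $y$ in (C), the subtracted term is
\[
A^{c-1}\ \text{ in (A)},\qquad W^{c-1}\ \text{ in (B)},\qquad (1-y/t)W^{c-1}\ \text{ in (C)}.
\]
It is annihilated by every $\ell_j$. This is clear in (A), and in (B) and (C) it follows from $[t^{-j}]W^{c-1}=z^j[t^j]W^{c-1}$.
\end{proof}

For fixed $n\ge1$ and $0\le i\le n$, we set $E_{i,j}=[t^j](t+z)^nJ^i=[t^{j-n-i}]A^iB^{n-i}$.

\begin{prop}\label{prop:dets}
For $m,n\ge1$,
\begin{align}
q^*_{m-1}&=\det_{1\le i,j\le m-1}\Bigl(\CT\, W^mJ^{-i}\,(t^j-z^jt^{-j})\Bigr),\label{eq:qdet}\\
p^*_{m-1}&=\det_{1\le i,j\le m-1}\Bigl(\CT\, AW^{m-1}J^{-i}\,(t^j+y^{2j-1}t^{1-j})\Bigr),\label{eq:pdet}\\
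s_n^*&=\det\bigl(E_{i,j}\bigr)_{1\le i\le n,\ n+1\le j\le 2n},\label{eq:sdet}\\
\frac{z^n\bar s_n^*}{2n+1}&=\det\bigl(E_{i,j}\bigr)_{0\le i\le n-1,\ n-1\le j\le 2n-2}.\label{eq:sbardet}
\end{align}
\end{prop}

\begin{proof}
Subtracting $r$ from the entries of row $r$ identifies $\SSYT(m,N)$ with the arrays above for $k=m-1$, $c_i=m-i$ and $d_i=N-m+i$. Gaps become the cells with $\pi_{r,i}<\pi_{r+1,i}$, King's condition becomes $\pi_{r,1}\ge r-1$, and contacts are the cases of equality. Moreover, $t^{-i}A^{c_i}B^{d_i}=A^mB^{N-m}J^{-i}$. Variant (B) with $N=2m$ gives \eqref{eq:qdet}, and variant (C) with $N=2m-1$ gives \eqref{eq:pdet}.

Variant (A) with $m=N=n$ gives
\begin{equation}\label{eq:sdet0}
s_n^*=\det_{1\le i,j\le n-1}\bigl([t^{i-j}]A^{n-i}B^i\bigr).
\end{equation}
After reversing the rows and columns, this is \eqref{eq:sdet} without its last row and column. The last row of \eqref{eq:sdet} is $(0,\ldots,0,1)$, because $(t+z)^nJ^n=t^{2n}(1+t)^n$.

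For \eqref{eq:sbardet}, take variant (A) with $c_i=n-i$ and $d_i=i+1$. Let $I\subseteq\{1,\ldots,n-1\}$. The arrays in which column $i$ ends in $d_i$ for all $i\in I$ correspond, with the same weight, to the arrays with column lengths $c_i-1$ for $i\in I$ and $c_i$ otherwise. The arrays in which no column $i$ ends in $d_i$ correspond to the tableaux $T\in\SSYT(n,n)$ and have weight $z^{n-1+\inn(T)}$. Inclusion--exclusion and $A^{c_i}-A^{c_i-1}=tA^{c_i-1}$ therefore give
\[
\frac{z^{n-1}\bar s_n^*}{2n+1}=\det_{1\le i,j\le n-1}\bigl([t^{i-j-1}]A^{n-1-i}B^{i+1}\bigr).
\]
After reversing the rows and columns, this is the determinant in \eqref{eq:sbardet} without its last row and column, and that last row is $(0,\ldots,0,z)$.
\end{proof}

The following proposition reduces Corollary~\ref{cor} to the two main theorems.

\begin{prop}
The assertion of Corollary~\ref{cor} holds for $p_n^*,q_n^*,s_n^*,\bar s_n^*$.
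\end{prop}

\begin{proof}
The coefficients are non-negative integers, so we only have to exclude internal zeros. Raising one entry by $1$ changes $\gap$ and $\inn$ by at most $1$ and preserves King's condition. By such steps, every tableau can be transformed into the tableau with maximal entries, which has no gap. Hence the values of each statistic form an interval starting at $0$. This settles $q_n^*,s_n^*,\bar s_n^*$ and the even powers of $y$ in $p_n^*$.

For the odd powers, let $n\ge1$ and start from the tableau whose row $r$ is filled with $2r-1$. All of its cells are gaps. Raise all entries except the top left one, until they are maximal and a single gap is left. Every tableau $T$ on the way has a contact, so it contributes to the coefficient of $y^{2\gap(T)-1}$.
\end{proof}

\begin{rem}
The substitution $t\mapsto z/t$ exchanges $A$ and $B$. Thus the matrix in \eqref{eq:sdet0} becomes invariant under $(i,j)\mapsto(n-i,n-j)$ when its entries are multiplied by $y^{i-j}$, and its determinant splits into a symmetric and an antisymmetric part. For $n=2m-1$, the two parts are \eqref{eq:pdet} at $y$ and at $-y$. For $n=2m$, the antisymmetric part is \eqref{eq:qdet}. Our theorems therefore agree with the way $p_n$ and $q_n$ arise in \cite{MB10}: we have $s_{2m-1}(y^2)=p_{m-1}(y)p_{m-1}(-y)$, and $q_{m-1}(y)$ divides $s_{2m}(y^2)$.
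\end{rem}

\section{An antisymmetriser on a curve of genus one}\label{sec:det}

We define $p_n$ and $q_n$ by their determinantal description, which is due to Zinn-Justin \cite{ZJ}; see also \cite{Ros15,Hie20,Hie22}. Let
\[
a=1+3z,\qquad b=y(1-z),\qquad h(u,v)=1-a\,uv-b\,uv(u+v),
\]
write $\Delta(\uu)=\prod_{i<j}(u_j-u_i)$, and consider the polynomial
\[
H_m(\uu;\vv)=\frac{\prod_{i,j=1}^mh(u_i,v_j)}{\Delta(\uu)\Delta(\vv)}\det_{1\le i,j\le m}\left(\frac1{h(u_i,v_j)}\right).
\]
Up to a rescaling, this is the polynomial $H_{2m}$ of \cite{ZJ} with $\zeta=1/y$. With the abbreviation $\mathsf H_m(u)=H_m(0,\ldots,0,u;\mathbf 0)$, the definition is
\begin{equation}\label{eq:defpq}
q_{m-1}(y)=\mathsf H_m(0),\qquad p_{m-1}(y)=\mathsf H_m\Bigl(\frac1{1+y}\Bigr).
\end{equation}
For example, $\mathsf H_2(u)=a+bu$. All identities in this section and the next are rational in $y$, so we may take $y$ to be a generic complex number.

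For a function $f$ of $m$ pairs $(X_i,Y_i)$, let $\widehat{\asym}\,f=\sum_{\sigma\in S_m}\sgn(\sigma)\,\sigma f$, where $\sigma$ permutes the pairs.

\begin{lem}[Aigner and Fischer {\cite[Lemma 4.1]{AF}}]\label{lem:AF}
We have
\[
\widehat{\asym}\prod_{1\le i\le j\le m}(Y_j-X_i)=\det_{1\le i,j\le m}\bigl(Y_i^j-X_i^j\bigr).
\]
\end{lem}

Given $u$, define $X,Y$ by $h(u,v)=(1-Xv)(1-Yv)$, that is, $X+Y=au+bu^2$ and $XY=-bu$. The point $(X,Y)$ lies on the curve $X^2Y^2-aXY=b(X+Y)$, which has genus one. The expression
\[
\varphi_j(u)=\frac{Y^j-X^j}{Y-X}=[v^{j-1}]\frac1{h(u,v)}
\]
is a polynomial in $u$.

\begin{prop}\label{prop:H}
Let $(X_i,Y_i)$ be the pair belonging to $u_i$. Then
\begin{equation}\label{eq:H}
\Delta(\uu)H_m(\uu;\mathbf0)=\det_{1\le i,j\le m}\bigl(\varphi_j(u_i)\bigr)=\widehat{\asym}\prod_{1\le i<j\le m}(Y_j-X_i).
\end{equation}
Moreover, the following statements hold.
\begin{enumerate}
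\item For $m\ge2$, the polynomial $\mathsf H_m(u)$ has degree $m-1$ and leading coefficient $b^{m-1}\mathsf H_{m-1}(0)\ne0$.
\item The polynomial $u^{m-1}\mathsf H_m(u)$ is a linear combination of $\varphi_1(u),\ldots,\varphi_m(u)$.
\end{enumerate}
\end{prop}

\begin{proof}
The first equality is the limit $\vv\to\mathbf0$ in the definition of $H_m$, since $h(u,0)=1$. The second is Lemma~\ref{lem:AF} divided by $\prod_i(Y_i-X_i)$.

For (1), let $u_m\to\infty$, and label the pair so that $Y_m\sim bu_m^2$ and $X_m\to0$. A summand of the antisymmetriser in which this pair is in position $j$ is $O(u_m^{2j-2})$. The summands with $j=m$ dominate, and they give
\[
H_m(\uu;\mathbf0)=(bu_m)^{m-1}H_{m-1}(u_1,\ldots,u_{m-1};\mathbf0)+O(u_m^{m-2}).
\]
Furthermore, $\mathsf H_{m-1}(0)\ne0$, because at $y=0$ we have $\varphi_j=u^{j-1}$ and the value is $1$.

For (2), we expand the determinant into Schur polynomials $\mathsf s_\lambda$ as in \cite[Section 5]{AF}:
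\[
H_m(\uu;\mathbf0)=\sum_\lambda \mathsf s_\lambda(\uu)\det_{1\le i,j\le m}\bigl([u^{\lambda_{m+1-i}+i-1}]\varphi_j\bigr).
\]
At $\uu=(0,\ldots,0,u)$ only partitions with at most one part contribute. Hence $u^{m-1}\mathsf H_m(u)$ is the determinant with rows $([u^{i-1}]\varphi_j)_j$ for $i<m$ and last row $(\varphi_j(u))_j$.
\end{proof}

Next we translate (2) into a three-term relation. Regard $W$ as an independent variable for the moment, and put
\[
G(W)=W^2-aW-\frac{b^2}W.
\]
The preimages $W_1,W_2,W_3$ of a value $G$ are the roots of $W^3-aW^2-GW-b^2$, and $G'(W_1)=(W_1-W_2)(W_1-W_3)/W_1$. For a polynomial $F(W)$, we define
\[
\theta_F(G)=\sum_{i=1}^3\frac{F(W_i)}{G'(W_i)}.
\]
For $F=W^k$, this is the complete symmetric polynomial of degree $k-1$ in $W_1,W_2,W_3$, so that
\[
\sum_{k\ge0}\theta_{W^k}\,\xi^k=\frac{\xi}{1-a\xi-G\xi^2-b^2\xi^3}.
\]
In particular, $\theta_{W^k}$ is a polynomial in $G$ of degree at most $\lfloor(k-1)/2\rfloor$, and it is monic of this degree if $k$ is odd. We set
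\[
D_m(w)=\det_{0\le j,l\le m-2}\Bigl([G^l]\,\theta_{W^{m-1+j}(W-w)}\Bigr).
\]

\begin{lem}\label{lem:HD}
For all $m\ge1$, we have $\mathsf H_m(u)=D_m(-bu)$.
\end{lem}

\begin{proof}
We first show that $\theta_F=0$ for $F(W)=\varphi_j(-W/b)$. Write $W_i=-bu_i$. Since
\[
h(u,v)=\frac{uv}{b}\cdot\frac{G(-bu)-G(-bv)}{v-u},
\]
the pair belonging to $u_1$ is $(1/u_2,1/u_3)$. Therefore
\[
\frac{\varphi_j(u_1)}{G'(W_1)}=-\frac{u_1u_2u_3}{b\,(u_1-u_2)(u_2-u_3)(u_3-u_1)}\,\bigl(u_2^{-j}-u_3^{-j}\bigr).
\]
The prefactor is invariant under cyclic shifts of the indices, so the cyclic sum telescopes to $0$.

We now use induction on $m$; for $m=1$ both sides are $1$. For $0\le j\le m-1$, let $\Theta_j\in\mathbb C^{m-1}$ be the coefficient vector of $\theta_{W^{m-1+j}}$. Write $\mathsf H_m(-w/b)=\sum_{j=0}^{m-1}\eta_jw^j$. Proposition~\ref{prop:H}\,(2) and the first paragraph give $\sum_j\eta_j\Theta_j=0$. On the other hand, multilinearity gives
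\[
D_m(w)=\det(\Theta_1-w\Theta_0,\ldots,\Theta_{m-1}-w\Theta_{m-2})=\sum_{j=0}^{m-1}(-w)^j\det(\Theta_0,\ldots,\widehat{\Theta_j},\ldots,\Theta_{m-1}).
\]
By Cramer's rule, the coefficients of $D_m$ also form a linear relation among the $\Theta_j$. The last coordinate of $\Theta_j$ is $0$ for $j<m-2$ and $1$ for $j=m-2$. Hence
\[
\det(\Theta_0,\ldots,\Theta_{m-2})=D_{m-1}(0)=\mathsf H_{m-1}(0)\neq0,
\]
and the relation is unique up to a scalar. By Proposition~\ref{prop:H}\,(1), both polynomials have leading coefficient $(-1)^{m-1}\mathsf H_{m-1}(0)$, so they are equal.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{sec:pf1}

Since $-b/(1+y)=z-y$, by \eqref{eq:defpq} and Lemma~\ref{lem:HD} we have to show that
\begin{equation}\label{eq:goal}
q^*_{m-1}=D_m(0)\qquad\text{and}\qquad p^*_{m-1}=D_m(z-y).
\end{equation}
From now on $W=(1+t)(1+z/t)$ again. A direct calculation gives
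\begin{equation}\label{eq:Jy}
J-y=\frac{t(t-y)(W+y-z)}{t+z}.
\end{equation}
Together with $(t-y)^2/t=W-(1+y)^2$, this implies
\[
J+\frac zJ-2y=\frac{(J-y)^2}{J}=\frac{\bigl(W-(1+y)^2\bigr)(W+y-z)^2}{W}.
\]
The right-hand side differs from $G(W)$ by a constant. Thus
\begin{equation}\label{eq:GJ}
G(W)=J+\frac zJ+\gamma,
\end{equation}
where $\gamma$ does not depend on $t$.

\begin{lem}\label{lem:res}
Let $F$ be a polynomial divisible by $W^{m-1}$, and let $\psi$ be a rational function with a pole of order at most $m-1$ at $0$. Then, with $G=J+z/J+\gamma$,
\[
\Res_{t=0}\psi(J)F(W)\,dW=\Res_{J=0}\psi(J)\,\theta_F(G)\,dG.
\]
\end{lem}

\begin{proof}
Two different values of $t$ give the same $W$ only if they are exchanged by $t\mapsto z/t$, and this substitution sends $J$ to $z/J$. By \eqref{eq:GJ}, the map $t\mapsto W$ is therefore a bijection from a generic fibre of $J$ to a fibre of $G$. Hence the sum of the form $F(W)\,dW$ over the three branches of $J^{-1}$ is $\theta_F(G)\,dG$. It follows that the right-hand side is the sum of the residues of $\psi(J)F(W)\,dW$ at the zeros $t=0$ and $t=-1$ of $J$. At $t=-1$, both $J$ and $W$ have a simple zero, so there is no pole.
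\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
There are monic polynomials $U_j,V_j$ of degree $j-1$ such that
\[
t^j-z^jt^{-j}=(t-z/t)\,U_j(W),\qquad t^j+y^{2j-1}t^{1-j}=(t+y)\,V_j(W).
\]
Indeed, both left-hand sides satisfy $f_{j+1}=(W-1-z)f_j-zf_{j-1}$, with $f_0=0$ and $f_0=f_1/y$, respectively. Moreover, $dW=(t-z/t)\,dt/t$, and \eqref{eq:Jy} gives
\[
A\,(t+y)\,\frac{dt}t=\frac{t(1+t)}{t-y}\,dW=\frac{J}{J-y}\,(W+y-z)\,dW.
\]
We substitute this into \eqref{eq:qdet} and \eqref{eq:pdet}, and replace $U_j$ and $V_j$ by $W^{j-1}$ using column operations. Both determinants take the form
\[
\det_{1\le i,j\le m-1}\Bigl(\Res_{t=0}\psi_i(J)\,W^{m-2+j}(W-w)\,dW\Bigr),
\]
where $\psi_i=J^{-i}$ and $w=0$ for $q^*_{m-1}$, while $\psi_i=J^{1-i}/(J-y)$ and $w=z-y$ for $p^*_{m-1}$.

Each $\theta_{W^{m-2+j}(W-w)}$ has degree at most $m-2$. By Lemma~\ref{lem:res}, the determinant is therefore $D_m(w)\det L$, where
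\[
L_{i,l}=\Res_{J=0}\psi_i(J)\,G^{l-1}\,dG,\qquad 1\le i,l\le m-1.
\]
Since $dG=(1-z/J^2)\,dJ$, the entry $L_{i,l}$ is the coefficient of $J^i$ in $(J-z/J)G^{l-1}$ in the first case and in $(J+y)G^{l-1}$ in the second. These Laurent polynomials have highest term $J^l$, so $L$ is unitriangular. This proves \eqref{eq:goal}.
\end{proof}

\section{\texorpdfstring{$\PP_n$ and Baxter's $TQ$ equation}{Pn and Baxter's TQ equation}}\label{sec:TQ}

We fix $n\ge1$. On the supersymmetric line, the $TQ$ equation says that a certain function $\Phi(u)$ satisfies $\Phi(u)+\Phi(u+2\pi/3)+\Phi(u+4\pi/3)=0$. We work with its algebraic form in the variables $x,z$ of \cite{BM05}. Put
\[
J=\frac{x(1-zx)^2}{(1-x)^2},\qquad R=4z+(1-6z-3z^2)x+4z^2x^2,\qquad S=1+(1-3z)x+zx^2,
\]
and let $\Tr f$ denote the sum of a rational function $f$ over the three points of a fibre of $J$. The underlying elliptic curve has the coordinates $x$ and $\sqrt{xR}$, and the three shifted arguments form a fibre of $J$. Up to a factor that is invariant under the shift, $\Phi$ equals $R^n\PP/\bigl((x-1)^{2n+1}J'\bigr)$ for a polynomial $\PP=\sum_{k=0}^nr_kx^k$. So the equation is
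\[
\Tr\frac{R^n\,\PP}{(x-1)^{2n+1}J'}=0.
\]
We have $J'=(1-zx)S/(1-x)^3$ and $RS^2/(x-1)^4=4J^2+(1+18z-27z^2)J+4z$. Hence it is equivalent to
\begin{equation}\label{eq:TQ}
\Tr f=0,\qquad\text{where}\quad f=\frac{(x-1)^{2n+2}\,\PP(x)}{(1-zx)\,S^{2n+1}}.
\end{equation}
The polynomial $\PP_n(x,z)$ is the solution of \eqref{eq:TQ} whose coefficients $r_0,\ldots,r_n\in\mathbb Q[z]$ have no common zero and satisfy $r_n(0)=1$. One sets $s_n=r_n$ and $\bar s_n=r_0$. For example,
\[
\PP_1=x+3,\qquad \PP_2=(1+z)x^2+5(1+3z)x+10.
\]
Existence and uniqueness are known \cite{Ros15}, and they also follow from the lemmas below.

We call $z\in\mathbb C$ \emph{regular} if $z\notin\{0,1,1/9\}$. The substitution $x=(1+t)/(t+z)$ turns $J$ into the function $t^2(1+t)/(t+z)$ of Section~\ref{sec:tab}. With $\Sigma=2t^2+(1+3z)t+2z$, we have
\begin{equation}\label{eq:ft}
dJ=\frac{t\,\Sigma}{(t+z)^2}\,dt,\qquad f=\frac{(t+z)^{2n+1}\,\PP(x)}{t\,\Sigma^{2n+1}}.
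\end{equation}
For regular $z$, the map $J$ has four simple critical points, namely $t=0$, $t=\infty$ and the zeros of $\Sigma$. We denote the critical values by $0,\infty,J_+,J_-$. The monodromy group is $S_3$, as it is transitive and generated by transpositions. By \eqref{eq:ft}, a rational function $f$ of $t$ comes from a polynomial $\PP$ of degree at most $n$ if and only if
\begin{enumerate}
\item[(i)] it has poles of order at most $1$ at $t=0$ and at most $2n+1$ at the zeros of $\Sigma$, and no other poles, and
\item[(ii)] it is $O(J^{-n-1})$ at $t=-z$ and at $t=\infty$.
\end{enumerate}
More precisely, $f\sim-r_nJ^{-n-1}$ at $t=-z$, and $f\sim2^{-2n-1}\PP(1)J^{-n-1}$ on each of the two branches at $t=\infty$. For a solution of \eqref{eq:TQ}, we conclude that
\begin{equation}\label{eq:values}
\PP(1)=4^nr_n,\qquad f=\tfrac12r_nJ^{-n-1}+O(J^{-n-3/2})\ \text{ at }t=\infty,\qquad f|_{t=-1}=r_0.
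\end{equation}
We write $\partial=d/dJ$. This derivation commutes with $\Tr$.

\begin{lem}\label{lem:unique}
For regular $z$, the space of solutions of \eqref{eq:TQ} has dimension at most $1$.
\end{lem}

\begin{proof}
Let $t_1,t_2,t_3$ be the branches of $J^{-1}$. For functions $f,g$ of trace zero, the expression $\langle f,g\rangle=f(t_1)g(t_2)-f(t_2)g(t_1)$ changes at most by a sign when the branches are permuted. Its square is thus a rational function of $J$. Unless $\langle f,g\rangle$ vanishes identically, its orders at the points of the $J$-sphere add up to $0$. To estimate them, we take for $t_1$ the unramified branch at $0$ and $J_\pm$. At $\infty$, we take for $t_1,t_2$ the two ramified branches, so that the leading terms cancel. If $f$ and $g$ are solutions, (i) and (ii) give the following lower bounds, and the orders at all other points are non-negative.
\[
\begin{array}{c|ccc|c}
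 & 0 & J_+\text{ and }J_- & \infty & \text{total}\\ \hline
\langle f,g\rangle & -\frac12 & -n-\frac12 & 2n+\frac52 & 1\\[2pt]
\langle f,\partial f\rangle & -\frac32 & -n-\frac32 & 2n+\frac72 & -1
\end{array}
\]

Suppose that $f$ and $g$ are linearly independent. The first row shows that $\langle f,g\rangle=0$, so $g/f$ is a non-constant rational function of $J$. Some non-zero linear combination, which we call $f$ again, then vanishes on the whole fibre over a generic value $J_0$. Now $\langle f,\partial f\rangle$ has a double zero at $J_0$, and the second row shows that it vanishes identically. Hence $f(t_2)=\kappa f(t_1)$ for a constant $\kappa$. Applying the transpositions $(12)$ and $(23)$ gives $\kappa^2=1$ and $f(t_3)=\kappa f(t_1)$. Then $0=\Tr f=(1+2\kappa)f(t_1)$, a contradiction.
\end{proof}

We construct solutions by differentiating $n$ times. The idea is that of the Euler transform, which underlies Okamoto's symmetry of Painlev\'e VI \cite{Oka}. Let $\alpha$ be a polynomial of degree at most $n-1$. Then
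\[
\Gamma=\Sigma\,(t+z)^{n-1}\alpha(J)
\]
is a polynomial in $t$ of degree at most $3n-1$. We say that $\alpha$ is \emph{admissible} if $[t^j]\Gamma=0$ for $n\le j\le 2n-2$. In this case $\Gamma=\Gamma_0+t^{2n-1}\Gamma_1$ with $\deg\Gamma_0\le n-1$ and $\deg\Gamma_1\le n$, and we put
\begin{equation}\label{eq:g}
g=\frac{\Gamma_0}{\Sigma\,(t+z)^{n-1}}=\alpha(J)-\frac{t^{2n-1}\Gamma_1}{\Sigma\,(t+z)^{n-1}}.
\end{equation}

\begin{lem}\label{lem:rodrigues}
For regular $z$, the assignment $\alpha\mapsto f=\partial^ng$ is an injective linear map from admissible polynomials to solutions of \eqref{eq:TQ}. The solution satisfies
\[
r_n=(-1)^nn!\,[t^{n-1}]\Gamma,\qquad r_0=n!\,\bigl([t^{2n}]\Gamma-(n+1)[t^{2n-1}]\Gamma\bigr).
\]
\end{lem}

\begin{proof}
The function $g$ has at most simple poles at the zeros of $\Sigma$. At $t=0$ it equals $\alpha(J)+O(J^{n-1/2})$. At $t=-z$ it is a Laurent series in $1/J$ of size $O(J^{n-1})$. At $t=\infty$ we have
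\[
g=\tfrac12\bigl([t^{n-1}]\Gamma\bigr)J^{-1}+O(J^{-3/2}).
\]
There are no other poles. Differentiating $n$ times gives (i) and (ii). The rational function $\Tr g$ of $J$ is $O((J-J_\pm)^{-1/2})$ at $J_\pm$, and hence regular there. So it is a polynomial of degree at most $n-1$, and $\Tr f=\partial^n\Tr g=0$.

If $f=0$, then $g$ is a polynomial in $J$ that vanishes at $t=\infty$, so $g=0$. Then $\alpha(J)=O(t^{2n-1})$ at $t=0$, which forces $\alpha=0$.

The formula for $r_n$ follows from the expansion of $g$ at $t=\infty$ and \eqref{eq:values}. Finally, $J$ is a local coordinate at $t=-1$, so that \eqref{eq:ft}--\eqref{eq:g} give
\[
\frac{r_0}{n!}=\Res_{t=-1}\,g\,J^{-n-1}dJ=-\Res_{t=-1}\frac{\Gamma_1\,dt}{t^2(1+t)^{n+1}}=\Res_{t=0}\frac{\Gamma_1\,dt}{t^2(1+t)^{n+1}}.
\]
In the last step we used that there is no residue at $\infty$. The right-hand side equals $[t^1]\Gamma_1-(n+1)[t^0]\Gamma_1$.
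\end{proof}

The last lemma of this section treats two of the three exceptional values of $z$.

\begin{lem}\label{lem:cusps}
Let $\PP(x,z)$ be a solution of \eqref{eq:TQ} whose coefficients $r_k\in\mathbb Q[z]$ have no common zero. Then $r_n(0)\ne0$ and $r_n(1)\ne0$.
\end{lem}

\begin{proof}
Fix a generic $x$ and let $z\to0$. One of the other two points in the fibre of $x$ tends to $1/x$. The third point $x'$ satisfies $z^2x'\to J$, and therefore $f(x')\to-r_n(0)J^{-n-1}$. In the limit, \eqref{eq:TQ} becomes
\[
x^{n+1}\PP(x,0)+x^n\PP(1/x,0)=r_n(0)(1+x)^{2n+1}.
\]
The two terms on the left have no power of $x$ in common. So $r_n(0)=0$ would imply $\PP(x,0)=0$.

Now let $z\to1$. Then $f(x)\to\PP(x,1)/(1-x)^{2n+1}$. The $t$-coordinates of the other two points in the fibre tend to $\pm\sqrt x$, and their $x$-coordinates tend to $1$. By \eqref{eq:ft} and \eqref{eq:values}, the values of $f$ at these points tend to finite multiples of $\PP(1,1)=4^nr_n(1)$. So $r_n(1)=0$ would imply $\PP(x,1)=0$.
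\end{proof}

\section{Proof of Theorem~\ref{thm:2}}\label{sec:pf2}

For $0\le i\le n-1$, let $C_{i,j}=[t^j]\,\Sigma\,(t+z)^{n-1}J^i$. We apply Lemma~\ref{lem:rodrigues} to the admissible polynomial
\begin{equation}\label{eq:alpha}
\alpha(J)=\det\bigl(J^i,\ C_{i,n},\ \ldots,\ C_{i,2n-2}\bigr)_{0\le i\le n-1},
\end{equation}
where the $i$-th row is displayed, and denote the resulting solution by $\widehat\PP=\sum_k\hat r_kx^k$. The coefficient $[t^j]\Gamma$ is obtained from \eqref{eq:alpha} by replacing $J^i$ with $C_{i,j}$. We first compute $\hat r_n$ and $\hat r_0$, and then compare $\widehat\PP$ with $\PP_n$.

\subsection{The extreme coefficients}

By \eqref{eq:ft}, we have
\[
C_{i,j}=\Res_{t=0}\,t^{-j-2}(t+z)^{n+1}\,\frac{dJ^{i+1}}{i+1}=\Res_{t=0}\,t^{2n-j}(1+t)^{n+1}\,\frac{dJ^{i-n}}{i-n}.
\]
Integrating each of the two expressions by parts gives
\begin{align}
(i+1)\,C_{i,j}&=(j+1-n)\,E_{i+1,j+1}+(j+2)\,z\,E_{i+1,j+2},\label{eq:parts1}\\
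(n-i)\,C_{i,j}&=(2n-j)\,E_{i,j}+(3n+1-j)\,E_{i,j-1}.\label{eq:parts2}
\end{align}

The first term on the right of \eqref{eq:parts1} vanishes for $j=n-1$. For $n-1\le j\le 2n-2$, this identity is therefore a triangular transformation of the columns of \eqref{eq:sdet}, with diagonal entries $(n+1)z,\ldots,2nz$. Hence
\[
[t^{n-1}]\Gamma=\frac{(2n)!}{n!^2}\,z^ns_n^*.
\]
From \eqref{eq:parts2}, we obtain
\[
(n-i)\bigl(C_{i,2n}-(n+1)C_{i,2n-1}\bigr)=-(n+1)(n+2)\,E_{i,2n-2}.
\]
We move this column to the last position, which gives the sign $(-1)^{n-1}$. Together with \eqref{eq:parts2} for $n\le j\le 2n-2$, we get a triangular transformation of the columns of \eqref{eq:sbardet}, with diagonal entries $2n+1,\ldots,n+3$ and $-(n+1)(n+2)$. Hence
\[
[t^{2n}]\Gamma-(n+1)[t^{2n-1}]\Gamma=(-1)^n\,\frac{(2n)!}{n!^2}\,z^n\bar s_n^*.
\]
With $\kappa=(-1)^n(2n)!/n!$, Lemma~\ref{lem:rodrigues} now yields
\begin{equation}\label{eq:hat}
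\hat r_n=\kappa\,z^ns_n^*,\qquad \hat r_0=\kappa\,z^n\bar s_n^*.
\end{equation}

\subsection{The normalisation}

By Lemma~\ref{lem:unique}, we have $\widehat\PP=\mu(z)\PP_n$ for a rational function $\mu$. In view of \eqref{eq:hat}, it remains to show that $\mu=\kappa z^n$.

The expression $(t+z)^n\widehat\PP=t\,\Sigma^{2n+1}(t+z)^{-n-1}\partial^ng$ is an element of $\mathbb Q[t,z]$ divided by powers of $t$, $t+z$ and $\Sigma$. It is a polynomial in $t$, and these three denominators have constant leading coefficients. So it lies in $\mathbb Q[t,z]$. Since $t+z=(1-z)/(x-1)$, the coefficients $\hat r_k$ have no poles except possibly at $z=1$. The same is true of $\mu$, because the $r_k$ have no common zero.

Let $z$ be regular. By Lemmas~\ref{lem:unique} and~\ref{lem:rodrigues}, the admissible polynomials form a space of dimension at most $1$. The $n-1$ linear conditions defining them are thus independent, so the polynomial \eqref{eq:alpha} is non-zero. By injectivity, $\widehat\PP\ne0$ and $\mu(z)\ne0$. Moreover, $\mu(1/9)\neq0$, since $\mu\,r_n=\kappa z^ns_n^*$ and $s_n^*(1/9)>0$. We conclude that $\mu$ is a constant multiple of $z^k(1-z)^l$ for some integers $k,l$.

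By Lemma~\ref{lem:cusps}, $r_n$ does not vanish at $z=0$ or $z=1$, and neither does $s_n^*$. Hence $k=n$ and $l=0$. Exactly one tableau has no gap, so $s_n^*(0)=1=r_n(0)$, and the constant is $\kappa$. Therefore $s_n=s_n^*$ and $\bar s_n=\bar s_n^*$, which proves Theorem~\ref{thm:2}. \qed

\end{document}
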